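\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\sech}{sech}
\newcommand{\E}{\mathbb{E}}

\title{Tight Guarantees for a Single Price in the Cloud}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cloud providers commonly charge a flat price per unit of time. Kash, Key, and Suksompong showed that such a price recovers $50\%$ of the welfare or revenue of any table of length-dependent prices on one server. On $n$ servers with equal arrival probabilities they obtained a $1/(2H_n)$ fraction, where $H_n$ is the $n$th harmonic number. In this paper, we determine the exact guarantee for every $n$. It is $1/\Gamma_n$, where $\Gamma_1=2$, $\Gamma_2=\frac72-\sqrt2$, and
\[
\Gamma_n=H_{n-2}+4-2\sqrt{1-1/n}-2\sqrt{1-2/n}\qquad(n\ge3).
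\]
The guarantee needs no assumption on arrival probabilities, holds against adaptive pricing, and is attained for welfare and revenue simultaneously by one randomly drawn price. If the loads of the servers differ by a factor of at most $M$, we show that the worst-case loss factor is $\frac{1}{2\pi}\ln M+O(1)$; the previous bound was about $2\ln M$. We also extend the $50\%$ guarantee to any number of pooled servers with several independent arrivals per time step, and we find the exact one-server guarantee for every distribution of job lengths.
\end{abstract}

\section{Introduction}

A cloud provider could let its hourly rate depend on how long a job runs, where it runs, and how busy the system is. A flat rate is far easier to publish and to understand, so it is natural to ask how much welfare and revenue it gives up.

Kash, Key, and Suksompong~\cite{KKS} studied this question in a discrete-time model in which a job's value per time step is independent of its length. Their main theorem concerns one server: given any table with a price for each job length, some price in the table, used alone, earns half of the table's welfare, and some price earns half of its revenue. The constant is tight. For $n$ servers with different job streams, they obtained the fraction
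\begin{equation}\label{eq:old}
\max\left(\frac1{H_n},\frac{M-1}{M\ln M}\right)
\end{equation}
against one price per server, and half of this against a full table. Here $H_n=1+\frac12+\dots+\frac1n$, and $M$ bounds the ratio between the loads of any two servers. These bounds assume that all servers are equally likely to receive a job, or that there is only one job length. They were not known to be tight for $n\ge2$.

Our main result (Theorem~\ref{thm:main}) is the exact form of the $50\%$ theorem for every number of servers. A single price always earns a $1/\Gamma_n$ fraction, where $\Gamma_n=H_n+\frac1n+O(n^{-2})$, and no larger fraction can be guaranteed for either welfare or revenue. Table~\ref{tab:values} lists some values. The result allows arbitrary arrival probabilities, and the competing scheme may adapt its prices to the history of the system. Against one price per server, we show that the exact guarantee is $1/H_n$ (Theorem~\ref{thm:perserver}). Hence pricing by length, which can double the objective on one server, adds only about $1/n$ to the worst-case loss factor on $n$ servers. For both comparisons, the worst-case loss factor in terms of $M$ is $\frac1{2\pi}\ln M$ up to an additive constant.

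\begin{table}[ht]
\centering
\begin{tabular}{lcccccc}
\toprule
Number of servers $n$ & 1 & 2 & 3 & 4 & 10 & 100\\
\midrule
Previous guarantee $1/(2H_n)$ & $50\%$ & $33.3\%$ & $27.3\%$ & $24.0\%$ & $17.1\%$ & $9.6\%$\\
Exact guarantee $1/\Gamma_n$ & $50\%$ & $47.9\%$ & $45.2\%$ & $42.5\%$ & $33.0\%$ & $19.2\%$\\
\bottomrule
\end{tabular}
\caption{A single price compared with prices that depend on the server and the job length.}
\label{tab:values}
\end{table}

We also answer the three questions with which \cite{KKS} ends. Theorem~\ref{thm:pool} shows that the $50\%$ guarantee survives when a job may use any free server of a pool, and when several independent sources submit jobs in each time step. It also shows that one price, drawn once at random, earns $50\%$ of the welfare and of the revenue simultaneously; the previous simultaneous bound was $25\%$. The constant is optimal for every pool size, and neither the randomization nor the independence can be dropped. For one server we give the exact guarantee for each distribution of job lengths. In particular, if no job is longer than $A$, then $50\%$ improves to the tight value $\frac12+\frac1{2\sqrt A}$.

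\subsection{Related work}

The closest work is \cite{KKS}, from which we take the model and one key step. Its proofs reduce to the case in which all prices of the table perform equally well when used alone. For tables, our quantity $\Lambda$ below is the reciprocal of the function obtained there, and Lemma~\ref{lem:lottery} is a dual form of that reduction. The use of servers with widely separated loads also comes from \cite{KKS}, where it was offered as evidence that $1/H_n$ is tight.

Kamble~\cite{Kamble} proved that a flat rate maximizes revenue for one server with Poisson arrivals and a common value distribution. This corresponds to the limit of small arrival probability in our Theorem~\ref{thm:bounded}. Boodaghians et al.~\cite{BFLMM} computed optimal adaptive price menus for one server, and Krishnan et al.~\cite{KSMP} studied optimal prices for one pool with exponential service times.

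Another line of work concerns static policies for one pool of $k$ reusable units with Poisson arrivals in continuous time. Levi and Radovanovi\'c~\cite{LR} showed that a static admission rule earns at least half of a linear programming bound. Besbes, Elmachtoub, and Sun~\cite{BES} proved that, under a concavity assumption, a static price earns $78.9\%$ of several objectives at once. Elmachtoub and Shi~\cite{ES} extended the revenue guarantee to many customer classes and general service times, and obtained $k/(2k-1)$ for deterministic prices with irregular distributions. Their policies use a separate price for each class. Our bound for a pool combines the constraints of \cite{LR} with an observation familiar from prophet inequalities, that a resource is either in use or available (see \cite{FGL} and \cite[Section 3.4]{KKS}).

More broadly, Bergemann, Castro, and Weintraub~\cite{BCW} compared uniform pricing with third-degree price discrimination. Their market segments differ in their value distributions, whereas our servers share a value distribution and differ in congestion.

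\section{Preliminaries}

Time is discrete. There are $n$ servers, initially free, which are partitioned into \emph{pools}. Each pool is fed by finitely many \emph{sources}. In every time step the sources are examined in a fixed order. Each source produces one job with a fixed positive probability and no job otherwise, independently of the other sources and of the past. The length of the job is a positive integer drawn from a finitely supported distribution that depends on the source. Its value per time step $v\ge0$ is drawn independently from a distribution with finite mean that is common to all jobs.

Each job is quoted a price $p\in[0,\infty]$ per time step. It is accepted if $v\ge p$ and its pool has a free server, and is lost otherwise. An accepted job of length $a$ occupies a server for $a$ steps, starting with the current one, and counts as $a$ units of \emph{work}. A server is \emph{dedicated} if it forms a pool by itself and has one source. In the model of \cite{KKS}, all servers are dedicated.

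A \emph{scheme} quotes prices from a finite set $P$. The quote may depend on the job's source and length, on everything that has happened so far, and on random bits, but not on the job's value. A \emph{table} is a scheme whose quote depends only on the pool and the length. We call $q(p)=\Pr[v\ge p]$ the \emph{quantile} of $p$.

An \emph{objective} assigns to each unit of accepted work a nonnegative reward depending on $v$ and $p$. Examples are welfare ($v$), revenue ($p$), consumer surplus ($v-p$), and utilization ($1$). Let $u(p)$ be the expected reward given $v\ge p$, which we assume is finite. If a scheme accepts, per time step, an expected amount $W(p)$ of work at price $p$, then its \emph{value} is $\sum_pW(p)u(p)$.\footnote{For tables these long-run averages exist, since the system is a finite Markov chain. For a general scheme, we take all averages along any sequence of time horizons on which they converge. Only finitely many averages occur, so every sequence of horizons has such a subsequence. Our guarantees therefore apply to the limit superior for one objective, and to the limits inferior for all objectives at once.} In sums involving $W(p)$ we omit prices of quantile $0$. When a single price of quantile $q>0$ is used for all jobs, the rate of accepted work depends on the price only through $q$. We denote this rate by $X(q)$, so that the single price $p$ has value $X(q(p))u(p)$.

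We say that \emph{a single price achieves an $\alpha$ approximation} of a scheme if there is a distribution on $P$ with the following property. If one price is drawn from it and then used forever, the expected value is at least $\alpha$ times that of the scheme, for every objective at once. In particular, for each objective some fixed price in $P$ earns an $\alpha$ fraction, which is the type of guarantee proved in \cite{KKS}. We call $\alpha$ \emph{best possible} if, for welfare and for revenue separately and for every $\varepsilon>0$, there is an instance in which no single price, in $P$ or not, earns more than an $\alpha+\varepsilon$ fraction.

All of our guarantees are bounds on the \emph{gap} of a scheme,
\[
\Lambda=\sum_p\frac{W(p)}{X(q(p))}.
\]

\begin{lemma}\label{lem:lottery}
If a scheme has gap $\Lambda\le\gamma$, then a single price achieves a $1/\gamma$ approximation of it.
\end{lemma}

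\begin{proof}
If $\Lambda=0$, the scheme has value $0$. Otherwise, draw $p$ with probability $W(p)/(\Lambda X(q(p)))$. For every objective, the expected value is $\frac1\Lambda\sum_pW(p)u(p)$.
\end{proof}

For dedicated servers the gap can be written explicitly. Suppose that such a server receives a job of length $a$ with probability $r_a$, and let
\[
R=\sum_ar_a,\qquad S=\sum_aar_a,\qquad D=S-R.
\]
We call $S$ the \emph{load} of the server. Let $I$ be the frequency of steps at whose start the server is free. Let $f(a,p)$ be the frequency of steps in which it is free and a job of length $a$ is quoted $p$. Arrivals are independent of the past, and an accepted job of length $a$ blocks the next $a-1$ steps, so
\begin{equation}\label{eq:balance}
\sum_pf(a,p)=Ir_a,\qquad \sum_{a,p}(a-1)q(p)f(a,p)=1-I.
\end{equation}
The server contributes $\sum_aa\,q(p)f(a,p)$ to $W(p)$. In particular, under a table with quantiles $q_a$ we have $I=1/(1+\sum_a(a-1)r_aq_a)$, and jobs of length $a$ bring accepted work at rate $Iar_aq_a$.

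If all servers are dedicated, we index their parameters by $j$ and obtain
\[
X(q)=\sum_{j=1}^nx_j(q),\qquad x_j(q)=\frac{S_jq}{1+D_jq}.
\]
We also write $\phi(q)=\big(\sum_jS_j/(1+D_jq)\big)^{-1}$, which equals $q/X(q)$ for $q>0$. The next two lemmas are proved in Appendix~\ref{app:prelim}. The second is a converse to Lemma~\ref{lem:lottery}.

\begin{lemma}\label{lem:concave}
Let $\alpha_j>0$ and $\beta_j\ge0$. The function $t\mapsto\big(\sum_j\alpha_j/(1+\beta_jt)\big)^{-1}$ is positive, nondecreasing, and concave on $[0,\infty)$. It is strictly increasing if some $\beta_j>0$, and strictly concave if the $\beta_j$ are not all equal.
\end{lemma}

\begin{lemma}\label{lem:converse}
Let all servers be dedicated, and prescribe a quantile in $(0,1]$ for each server and length. Assume that the $D_j$ are not all equal, or that some $D_j>0$ and at most one quantile other than $1$ is used. For each of welfare and revenue, there are a value distribution and a table with these quantiles such that the value of the table equals its gap $\Lambda$, while every single price has value at most $1$.
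\end{lemma}

\section{One Pool of Servers}

This section treats a single pool. Subsection~\ref{sub:warm} uses an example to show why a simultaneous guarantee needs a random price. Subsection~\ref{sub:half} proves the $50\%$ guarantee for pools, and Subsection~\ref{sub:exact} computes the exact guarantee for one dedicated server.

\subsection{Warm-Up: Two Objectives}\label{sub:warm}

Consider a dedicated server that receives a job in every step, of length $1$ or $2$ with equal probability. Then $X(q)=3q/(2+q)\le3q/2$, and every table has $I\ge2/3$.

Let $K$ be a large integer and $m=K^2$. The value per time step is $2^i$ with probability $2^{-i-1}$ for $0\le i<m$, and $K2^m$ with probability $2^{-m}$. Consider the table that charges $1$ for short jobs and $K2^m$ for long jobs. It earns welfare at least $\frac13\E[v]\ge K^2/6$ from the former, and revenue at least $2K/3$ from the latter. A single price $p\le2^{m-1}$ has $pq(p)\le1$, so its revenue is at most $3/2$. A higher price has welfare at most $3K/2$. Thus every fixed price earns at most a $9/K$ fraction of one of the two objectives.

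A random price does much better. For any value distribution, a table with positive quantiles $q_1,q_2$ has gap
\[
\Lambda=\frac{2}{2+q_2}\left(\frac{2+q_1}6+\frac{2+q_2}3\right)\le\frac76.
\]
By Lemma~\ref{lem:lottery}, one toss of a biased coin between the two prices earns at least $6/7$ of both objectives.

\subsection{Simultaneous 50\% Approximation}\label{sub:half}

We do not have a formula for $X(q)$ in a general pool, but the following estimates suffice.

\begin{lemma}\label{lem:pool}
Consider a pool of $k$ servers at which an expected amount $S$ of work arrives per step.
\begin{enumerate}
\item[(a)] Under any scheme, the work accepted by the pool satisfies $\sum_pW(p)\le k$ and $\sum_pW(p)/q(p)\le S$.
\item[(b)] Under a single price of quantile $q$, the pool accepts work at rate at least $kSq/(k+Sq)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since lengths are bounded, the rate of accepted work equals the average number of busy servers, which is at most $k$. A job's value is independent of its quote and of the state of the pool. Hence $W(p)/q(p)$ is the rate of work that finds a free server and is quoted $p$. These rates sum to at most $S$, which proves (a).

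For (b), let $B_t$ be the number of busy servers in step $t$ after all sources have been examined. When a given source is examined, the pool is full with probability at most $\Pr[B_t=k]\le\E[B_t]/k$. Whether it is full at that moment is independent of the source's job. So the expected work accepted in step $t$ is at least $Sq(1-\E[B_t]/k)$. Averaging over $t$ shows that the rate $x$ satisfies $x\ge Sq(1-x/k)$, which rearranges to the claim.
\end{proof}

\begin{theorem}\label{thm:pool}
For one pool with any number $k$ of servers and any number of sources, a single price achieves a $50\%$ approximation of every scheme. For every $k$ this is best possible, even with one source.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pool},
\[
\Lambda\le\sum_pW(p)\left(\frac1k+\frac1{Sq(p)}\right)\le2,
\]
and Lemma~\ref{lem:lottery} gives the guarantee.

For tightness, let $K>k$ be a large integer. A job arrives in every step. Its length is $K^2$ with probability $1/K$ and $1$ otherwise, so $S\le K+1$. Its value per time step is $kK$ with probability $K^{-2}$ and $1$ otherwise. A single price $p\le1$ has welfare at most $k\E[v]\le k(1+k/K)$. A higher price has welfare at most $SK^{-2}\cdot kK\le k(1+1/K)$.

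Call a long job \emph{cheap} if it was accepted at price $1$. Consider the scheme that quotes $kK$ to a long job whenever $k-1$ cheap jobs are running, and quotes $1$ in all other cases. Call a step \emph{good} if, at its start, exactly $k-1$ cheap jobs and no other jobs are running. Jobs accepted at price $kK$ run in at most a $1/K$ fraction of the steps. In each remaining step that is not good, a cheap job is accepted with probability $1/K$. Cheap jobs are accepted at rate at most $(k-1)/K^2$, so these steps have frequency at most $(k-1)/K$. Hence good steps have frequency at least $1-k/K$.

In a good step, the cheap jobs pay $k-1$ for that step. The arriving job cannot become cheap, and its expected total payment is $1-1/K+k$. The revenue of the scheme is therefore at least $(1-k/K)(2k-1/K)$. Revenue never exceeds welfare, so letting $K\to\infty$ proves tightness for both.
\end{proof}

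The independence of the sources is needed. Suppose that there is one server, all values equal $1$, and with probability $1/A$ a step brings a job of length $1$ followed by a job of length $A$. A single price serves no long job and earns at most $1/A$, whereas serving only the long jobs earns at least $1/2$.

\subsection{Exact bounds for specific parameters}\label{sub:exact}

For one dedicated server, the exact guarantee was found in \cite{KKS} when there are two job lengths. The following formula covers any number of lengths.

\begin{theorem}\label{thm:exact}
For one dedicated server with given probabilities $r_a$, a single price achieves a $1/\lambda$ approximation of every scheme, where
\[
\lambda=\max_{t\ge0}\ \frac{1+\frac DS\sum_{a\le t}ar_a}{1+\sum_{a\le t}(a-1)r_a}.
\]
This is best possible, even against tables.
\end{theorem}

\begin{proof}
Let $q_a$ be the average quantile quoted to jobs of length $a$ that find the server free. Since $\phi(q)=(1+Dq)/S$ is affine, \eqref{eq:balance} gives
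\[
\Lambda\le\sum_{a,p}af(a,p)\phi(q(p))=\frac{1+\frac DS\sum_aar_aq_a}{1+\sum_a(a-1)r_aq_a}.
\]
Let $\lambda'\ge1$ be the maximum of this ratio over all $q_a\in[0,1]$. Its maximizers are those of the numerator minus $\lambda'$ times the denominator. In that affine function, $q_a$ has coefficient $r_a(\lambda'-a(\lambda'-D/S))$. As $\lambda'>D/S$, some maximizer has $q_a=1$ up to a threshold $t$ and $q_a=0$ beyond it. Thus $\lambda'=\lambda$.

The table with $q_a=1$ for $a\le t$ and $q_a=\varepsilon$ for $a>t$ has gap tending to $\lambda$ as $\varepsilon\to0$. If $D>0$, Lemma~\ref{lem:converse} gives tightness. If $D=0$, then $\lambda=1$ and tightness is trivial.
\end{proof}

An upper limit on the job length is already enough to beat $50\%$.

\begin{theorem}\label{thm:bounded}
For one dedicated server with arrival probability $R$ and lengths at most an integer $A\ge2$, we have
\[
\frac1\lambda\ge\left(1+R\cdot\frac{\sqrt A-1}{\sqrt A+1}\right)^{-1}\ge\frac12+\frac1{2\sqrt A}.
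\]
The first bound is best possible for all $R$ and $A$, and the two bounds agree when $R=1$.
\end{theorem}

\begin{proof}
Let $\bar a=S/R$ and $\theta=D/S=1-1/\bar a\le1-1/A$. The affine function $\theta a-(a-1)$ equals $\theta$ at $a=1$ and is nonpositive at $a=A$. It is therefore at most $\theta(A-a)/(A-1)$ on $[1,A]$. The denominators in Theorem~\ref{thm:exact} are at least $1$, so
\[
\lambda-1\le\theta\sum_ar_a\frac{A-a}{A-1}=R\cdot\frac{A+1-\bar a-A/\bar a}{A-1}\le R\cdot\frac{\sqrt A-1}{\sqrt A+1}.
\]
Equality holds, with $t=1$, when the only lengths are $1$ and $A$ and $\bar a=\sqrt A$.
\end{proof}

For instance, if jobs last at most six steps, a single price earns more than $70\%$.

\section{Multiple Servers}

We now turn to $n$ dedicated servers with arbitrary arrival probabilities and length distributions. Let $M$ be an upper bound on $\max_{i,j}S_i/S_j$. Subsection~\ref{sub:perserver} compares a single price with one price per server, and Subsection~\ref{sub:main} compares it with arbitrary schemes. Subsection~\ref{sub:pools} allows several pools.

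\subsection{One price per server}\label{sub:perserver}

If server $j$ uses one price, of quantile $q_j>0$, then the gap is
\begin{equation}\label{eq:shares}
\Lambda=\sum_{j=1}^n\frac{x_j(q_j)}{X(q_j)}.
\end{equation}
We bound this sum by comparing the servers in pairs. The next lemma rests on the counting argument behind Landau's condition for tournament scores~\cite{Landau}.

\begin{lemma}\label{lem:tournament}
Let $\gamma>0$, and let $t_{ij}\ge0$ satisfy $t_{ij}+t_{ji}\ge1$ for all $i\ne j$. Then
\[
\sum_{j=1}^n\frac1{\gamma+\sum_{i\ne j}t_{ij}}\le\sum_{j=1}^n\frac1{\gamma+j-1}.
\]
\end{lemma}

\begin{proof}
Let $s_j=\sum_{i\ne j}t_{ij}$, and relabel so that $s_1\le\dots\le s_n$. Counting pairs among the first $m$ indices gives $\sum_{j\le m}(s_j-j+1)\ge0$ for every $m$. By convexity,
\[
\sum_j\left(\frac1{\gamma+j-1}-\frac1{\gamma+s_j}\right)\ge\sum_j\frac{s_j-j+1}{(\gamma+s_j)^2}.
\]
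The weights $(\gamma+s_j)^{-2}$ are positive and nonincreasing, so the last sum is nonnegative by summation by parts.
\end{proof}

\begin{theorem}\label{thm:perserver}
For $n$ dedicated servers, a single price achieves an approximation of
\[
\max\left(\frac1{H_n},\ \frac1{2+\frac1{2\pi}\ln M}\right)
\]
of every table with one price per server. For every $n$, the bound $1/H_n$ is best possible. For every $M>1$, and for each of welfare and revenue, there is an instance in which no single price earns more than a $2\pi/\ln M$ fraction.
\end{theorem}

The bound in $n$ follows from Lemma~\ref{lem:tournament} with $t_{ij}=x_i(q_j)/x_j(q_j)$. For the bound in $M$, we place the terms of \eqref{eq:shares} as masses on an interval of length about $\frac12\ln M$. We then show that their energy under the kernel $\sech$ is at most their total mass. This limits the mass per unit length to about $1/\int_{\mathbb R}\sech=1/\pi$. Appendix~\ref{app:perserver} contains the details. When $M$ is small and its hypothesis holds, the second term of \eqref{eq:old} can still be the better bound; ours is better for all $M\ge8$.

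\subsection{Multiple prices per server}\label{sub:main}

Composing Theorems~\ref{thm:pool} and~\ref{thm:perserver}, as is done in \cite{KKS}, would lose a factor of $2$. Our main result shows that this loss all but disappears as $n$ grows. Recall that $\Gamma_1=2$, $\Gamma_2=\frac72-\sqrt2$, and $\Gamma_n=H_{n-2}+4-2\sqrt{1-1/n}-2\sqrt{1-2/n}$ for $n\ge3$.

\begin{theorem}\label{thm:main}
For $n$ dedicated servers, a single price achieves an approximation of
\[
\max\left(\frac1{\Gamma_n},\ \frac1{3+\frac1{2\pi}\ln M}\right)
\]
of every scheme. For every $n$, the bound $1/\Gamma_n$ is best possible, even against tables and with two job lengths per server. The coefficient $\frac1{2\pi}$ cannot be decreased.
\end{theorem}

The proof separates the first step of each job from its remaining steps. This bounds the gap by $1$ plus a sum with one quantile per server. We then show that the sum is largest in the limit where the loads are infinitely far apart. To do so, we make the servers permanently busy one at a time, in decreasing order of $D_j$. At each stage, the resulting decrease in the other servers' terms is offset by the slack in the term of the server being removed. The full argument is in Appendix~\ref{app:main}.

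\subsection{Extension}\label{sub:pools}

Pools and multiple sources increase the worst-case loss factor by at most an additive constant.

\begin{theorem}\label{thm:pools}
For $n$ servers partitioned into arbitrary pools with arbitrary sources, a single price achieves an approximation of
\[
\Big(\sum_{j=1}^n\frac2{2j-1}\Big)^{-1}\ge\frac1{2+\ln n}
\]
of every scheme. If all pools have the same load per server, it achieves a $50\%$ approximation.
\end{theorem}

\begin{proof}
For a server $j$ in a pool with parameters $k$ and $S$ as in Lemma~\ref{lem:pool}, let $\ell_j=S/k$ be the load per server. Put $\psi(t)=\big(\sum_j\ell_j/(\ell_j+t)\big)^{-1}$. Lemma~\ref{lem:pool}(b) gives $1/X(q)\le\psi(1/q)$.

Fix a pool. By Lemma~\ref{lem:concave}, the tangent $\alpha+\beta t$ to $\psi$ at $S/k$ lies above $\psi$ and has $\alpha,\beta\ge0$. By Lemma~\ref{lem:pool}(a), the pool contributes at most $\alpha k+\beta S=k\psi(S/k)$ to the gap. Hence
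\[
\Lambda\le\sum_{j=1}^n\psi(\ell_j)=\sum_{j=1}^n\Big(\frac12+\sum_{i\ne j}\frac{\ell_i}{\ell_i+\ell_j}\Big)^{-1}.
\]
This equals $2$ when all $\ell_j$ agree, and it is always at most $\sum_j2/(2j-1)$ by Lemma~\ref{lem:tournament}. Finally, $2/(2j-1)\le\int_{j-1}^j dx/x$ for $j\ge2$ by convexity.
\end{proof}

\section{Conclusion}

We have determined the worst-case performance of a single price for every number of dedicated servers, for every size of a single pool, and for every length distribution on one server. For dedicated servers, the worst case is the same whether the benchmark is a fixed table or an adaptive scheme. In all three settings, a random price serves every objective at once with no further loss. Some questions remain open.

\begin{itemize}
\item What is the exact loss factor for $n$ servers in arbitrary pools? It lies between $\Gamma_n$ and $\sum_{j\le n}2/(2j-1)$.
\item What is the exact loss factor for a given $M$? We have determined it only up to an additive constant.
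\item How much do the guarantees improve if the provider may assign one of two or three prices to each server?
\end{itemize}

\appendix

\section{Proofs of Lemmas \ref{lem:concave} and \ref{lem:converse}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:concave}]
Write $g_j=\alpha_j/(1+\beta_jt)$, $\delta_j=\beta_j/(1+\beta_jt)$, and $g=\sum_jg_j$. Then
\[
(1/g)'=\frac{\sum_jg_j\delta_j}{g^2},\qquad
(1/g)''=\frac2{g^3}\Big(\Big(\sum_jg_j\delta_j\Big)^2-g\sum_jg_j\delta_j^2\Big).
\]
The first formula gives the monotonicity claims. By the Cauchy--Schwarz inequality, the second derivative is nonpositive, and it vanishes only if all $\delta_j$, and hence all $\beta_j$, are equal.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:converse}]
List the prescribed quantiles together with $1$ as $q_1<\dots<q_m=1$, and let $q_0=0$. We will choose values $v_1>\dots>v_m>0$ and give $v_i$ probability $q_i-q_{i-1}$, so that the price $v_i$ has quantile $q_i$. It suffices to arrange that $u(v_i)=1/X(q_i)$ for all $i$. Indeed, the table that uses these prices then has value $\Lambda$, and each $v_i$ has value $1$ as a single price. Any other price either accepts no job or accepts the same jobs as some higher price $v_i$, so it does no better.

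For revenue, take $v_i=1/X(q_i)$. These values decrease because $X$ is strictly increasing.

For welfare, take
\[
v_1=\frac{\phi(q_1)}{q_1},\qquad v_i=\frac{\phi(q_i)-\phi(q_{i-1})}{q_i-q_{i-1}}\quad(i\ge2).
\]
Some $D_j$ is positive, so these values are positive by Lemma~\ref{lem:concave}. If $m\ge2$, concavity and $\phi(0)>0$ give $v_1>v_2$. If $m\ge3$, then the $D_j$ are not all equal, so $\phi$ is strictly concave and $v_2>\dots>v_m$. By telescoping, $\E[v\mid v\ge v_i]=\phi(q_i)/q_i=1/X(q_i)$.
\end{proof}

\section{Proof of Theorem \ref{thm:perserver}}\label{app:perserver}

A server whose price has quantile $0$ contributes nothing to the gap. For the guarantee, it therefore suffices to show that for all $q_1,\dots,q_n\in(0,1]$,
\begin{equation}\label{eq:sharebound}
\Lambda=\sum_{j=1}^n\frac{x_j(q_j)}{X(q_j)}\le\min\left(H_n,\ 2+\frac{\ln M}{2\pi}\right).
\end{equation}

\subsection{The bound in terms of $n$}

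Let $t_{ij}=x_i(q_j)/x_j(q_j)$. By Lemma~\ref{lem:tournament} with $\gamma=1$, we only need to check that $t_{ij}+t_{ji}\ge1$. Assume that $D_i\ge D_j$, and let $\rho=x_i(1)/x_j(1)$. The ratio
\[
\frac{x_i(q)}{x_j(q)}=\frac{S_i}{S_j}\cdot\frac{1+D_jq}{1+D_iq}
\]
is nonincreasing in $q$. Hence
\[
t_{ij}\ge\rho,\qquad t_{ji}\ge\frac{S_j}{S_i}=\frac1\rho\cdot\frac{1+D_j}{1+D_i}.
\]
If $\rho\ge1$, we are done. Otherwise $t_{ji}\ge1/(1+D_i)$, while $x_j(1)\le1$ gives $t_{ij}\ge x_i(1)\ge D_i/(1+D_i)$. Again the sum is at least $1$.

\subsection{The bound in terms of $M$}

Let $w_j=1+D_j$ and $t_j=1/q_j-1\ge0$, so that $x_i(q_j)=S_i/(w_i+t_j)$. Let $w_-$ and $w_+$ be the smallest and largest $w_j$. Since $\max(1,S_j)\le w_j\le1+S_j$, we have $w_+/w_-\le1+M\le2M$. Define
\[
\sigma_j=\frac{w_j-w_-/2}{2w_+-w_j},\qquad \tau_j=\frac{t_j+w_-/2}{2w_++t_j},\qquad g_j=\sqrt{\sigma_j\tau_j}.
\]
All these numbers lie in $[1/(8M),1]$. Thus $\theta_j=-\frac12\ln g_j$ lies in $[0,L]$, where $L=\frac12\ln(8M)$. From the identity
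\[
\sigma_i+\tau_j=\frac{(2w_+-w_-/2)(w_i+t_j)}{(2w_+-w_i)(2w_++t_j)}
\]
we get
\begin{align}
\frac{x_i(q_i)x_j(q_j)}{x_i(q_j)x_j(q_i)}
&=\frac{(\sigma_i+\tau_j)(\sigma_j+\tau_i)}{(\sigma_i+\tau_i)(\sigma_j+\tau_j)}
=1+\frac{(\sigma_i-\sigma_j)(\tau_i-\tau_j)}{(\sigma_i+\tau_i)(\sigma_j+\tau_j)}\notag\\
&\le1+\frac{(g_i-g_j)^2}{4g_ig_j}=\cosh^2(\theta_i-\theta_j).\label{eq:cross}
\end{align}
The inequality uses $\sigma_i\tau_j+\sigma_j\tau_i\ge2g_ig_j$ and $\sigma_i+\tau_i\ge2g_i$.

Let $\nu_j=x_j(q_j)/X(q_j)$, and let $\nu$ be the measure with mass $\nu_j$ at $\theta_j$ for each $j$. Its total mass is $\Lambda$. For finite measures, write $\langle\mu,\mu'\rangle=\iint\sech(\theta-\theta')\,d\mu(\theta)\,d\mu'(\theta')$. Then
\begin{equation}\label{eq:energy}
\Lambda=\sum_j\nu_j\sum_i\frac{x_i(q_j)}{X(q_j)}
=\sum_{i,j}\nu_i\nu_j\,\frac{x_i(q_j)X(q_i)}{x_i(q_i)X(q_j)}\ge\langle\nu,\nu\rangle,
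\end{equation}
where we applied the AM--GM inequality to the terms $(i,j)$ and $(j,i)$ and then used \eqref{eq:cross}.

We finish with a standard comparison of energies. Let $\eta$ consist of density $1/\pi$ on $[0,L]$ and an atom of mass $1/2$ at each endpoint. Since $\int_x^\infty\sech=\arcsin(\sech x)$ for $x\ge0$, every $\theta\in[0,L]$ satisfies
\[
\int\sech(\theta-\theta')\,d\eta(\theta')=1+e(\theta)+e(L-\theta),\qquad
e(x)=\frac{\sech x}2-\frac{\arcsin(\sech x)}\pi.
\]
The inequalities $s\le\arcsin s\le\pi s/2$ on $[0,1]$ give $0\le e(x)\le\frac15\sech x$. It follows that $\langle\nu,\eta\rangle\ge\Lambda$. Moreover, $\eta$ is symmetric about $L/2$ and $\int\sech\theta\,d\eta(\theta)\le\frac32$, so
\[
\langle\eta,\eta\rangle\le1+\frac L\pi+2\cdot\frac15\cdot\frac32=\frac85+\frac{\ln(8M)}{2\pi}<2+\frac{\ln M}{2\pi}.
\]
The Fourier transform $\pi\sech(\pi\xi/2)$ of $\sech$ is positive, so the form $\langle\cdot,\cdot\rangle$ is positive semidefinite. The Cauchy--Schwarz inequality and \eqref{eq:energy} now give
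\[
\Lambda^2\le\langle\nu,\eta\rangle^2\le\langle\nu,\nu\rangle\langle\eta,\eta\rangle\le\Lambda\langle\eta,\eta\rangle.
\]
This completes the proof of \eqref{eq:sharebound}.

\subsection{Tightness}\label{app:separated}

Fix $y_1,\dots,y_n\in(0,1)$ and a large integer $K$. Server $j$ receives a job in every step, of length $K^{n+2-j}+1$ with probability $1/K$ and of length $1$ otherwise. Then $D_j=K^{n+1-j}$. Let $q_j=y_j/((1-y_j)D_j)$. As $K\to\infty$, the rate $x_i(q_j)$ tends to $1$ for $i<j$, to $y_j$ for $i=j$, and to $0$ for $i>j$. Hence
\begin{equation}\label{eq:separated}
X(q_j)\to j-1+y_j.
\end{equation}
The gap \eqref{eq:shares} tends to $\sum_jy_j/(j-1+y_j)$, which approaches $H_n$ as all $y_j\to1$. By Lemma~\ref{lem:converse}, the bound $1/H_n$ is best possible.

Now fix $M>1$. Let every server receive a job in every step, of length $1$ or $\lceil M\rceil$, with mean length $S_j\in[1,M]$. Take $q_j=1/(1+S_j)$, so that $x_i(q_j)=S_i/(S_i+S_j)$. Let $n\to\infty$, choosing distinct $S_j$ whose empirical distribution converges to the density proportional to $s^{-3/2}$ on $[1,M]$. The function $s/(s+w)$ is continuous and positive on $[1,M]^2$, so the gap \eqref{eq:shares} converges to
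\[
\int_1^M\frac{w^{-3/2}}{2\int_1^M\frac{s^{-1/2}}{s+w}\,ds}\,dw>\int_1^M\frac{dw}{2\pi w}=\frac{\ln M}{2\pi}.
\]
Here we used $\int_0^\infty s^{-1/2}(s+w)^{-1}ds=\pi w^{-1/2}$. Applying Lemma~\ref{lem:converse} for large $n$ finishes the proof.\qed

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Throughout this appendix, let
\[
z_j(q)=\frac{D_jq}{1+D_jq},\qquad Z(q)=\sum_{j=1}^nz_j(q),\qquad h(s)=\frac1s-\frac1n,
\]
and for $1\le b\le n$ let
\[
c_b=\sup_{0<y\le1}y\,h(b-1+y).
\]
We first show that $\Gamma_n=1+\sum_bc_b$. We then prove the main inequality, deduce the guarantee, and give a matching instance.

\subsection{The constants $c_b$}

For $0\le B<n$ and $s>0$, the AM--GM inequality gives
\begin{equation}\label{eq:amgm}
s\,h(B+s)=1+\frac Bn-\frac B{B+s}-\frac{B+s}n\le\Big(1-\sqrt{B/n}\Big)^2.
\end{equation}
Equality holds at $s=\sqrt{Bn}-B\le(n-B)/2$, or in the limit $s\to0$ if $B=0$. Therefore
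\[
c_b=\Big(1-\sqrt{(b-1)/n}\Big)^2\qquad\text{if } b=1\text{ or } b\ge n-1.
\]
For $2\le b\le n-2$, let $\kappa=\frac1b+\frac1{n-b}\le1$. Direct expansion shows that for all $s>0$,
\begin{equation}\label{eq:tangent}
h(b)-h(s)\big(1+\kappa(s-b)\big)=\frac{(s-b)^2}{b(n-b)s}\ge0.
\end{equation}
Taking $s=b-1+y$ and using $1+\kappa(y-1)\ge y$, we find that $c_b=h(b)=\frac1b-\frac1n$. Adding up these values gives $1+\sum_{b=1}^nc_b=\Gamma_n$ for every $n\ge1$.

\subsection{The main inequality}

\begin{lemma}\label{lem:key}
If $D_1,\dots,D_n>0$, then $\displaystyle\sum_{j=1}^n\sup_{q>0}z_j(q)h(Z(q))\le\sum_{b=1}^nc_b$.
\end{lemma}

\begin{proof}
Relabel so that $D_1\ge\dots\ge D_n$. Define
\[
Z_b(q)=b-1+\sum_{j\ge b}z_j(q),\qquad V_b=\sum_{j\ge b}\sup_{q>0}z_j(q)h(Z_b(q)).
\]
Thus $Z_b$ treats the first $b-1$ servers as permanently busy. Since $Z_b<n$, we have $h(Z_b)>0$. The sum to be bounded is $V_1$, and $V_n=c_n$. It suffices to prove that
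\begin{equation}\label{eq:step}
V_b\le c_b+V_{b+1}\qquad(1\le b<n).
\end{equation}

Fix such a $b$. Let $d=n-b$, let $\omega_j=D_j/D_b\in(0,1]$ for $j>b$, and let $\Omega=\sum_{j>b}\omega_j$. We omit the argument $q$ and write $z=z_b$. For $j>b$ we have $z_j=\omega_jz/(1-z+\omega_jz)$, so
\begin{equation}\label{eq:odds}
z_j\ge\omega_jz,\qquad z_j(1-z)=\omega_jz(1-z_j)\le\frac{\omega_jz}{1+\omega_jz}.
\end{equation}
In particular, $Z_b\ge b-1+z(1+\Omega)$ and $Z_{b+1}=Z_b+1-z\ge b+z\Omega$. It follows that
\begin{align*}
z_j\big(h(Z_b)-h(Z_{b+1})\big)=\frac{z_j(1-z)}{Z_bZ_{b+1}}
&\le\frac{\omega_jz}{(b-1+z(1+\Omega))(b+z\Omega)(1+\omega_jz)}\\
&\le\frac{\omega_j}{b^2+(2b-1)\Omega+b(b-1)\omega_j}.
\end{align*}
In the last step we expanded the denominator in powers of $z$, dropped the terms of degree at least $2$, and replaced the constant term $b(b-1)$ by $b(b-1)z$. With $\Omega$ held fixed, the final expression is concave in $\omega_j$. Summing over the $d$ indices $j>b$ and applying Jensen's inequality, we obtain
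\begin{equation}\label{eq:peel}
V_b-V_{b+1}\le\sup_{q>0}z\,h(Z_b)+G,\qquad G=\frac{\Omega}{b^2+\big(2b-1+b(b-1)/d\big)\Omega}.
\end{equation}
There are three cases.

\medskip
\emph{Case 1}: $b=1$. Here $G=\Omega/(1+\Omega)$ and $z\,h(Z_1)\le z/Z_1\le1/(1+\Omega)$. The two bounds add up to $1=c_1$.

\medskip
\emph{Case 2}: $2\le b\le n-2$. Since $b,d\ge2$, we have $b-1\ge b/d$, and hence $2b-1+b(b-1)/d\ge b+b^2/d=b^2\kappa$. Using $h(b)=1/(b^2\kappa)$, we get
\[
G\le h(b)\,\frac{\kappa\Omega}{1+\kappa\Omega}.
\]
On the other hand, $\kappa\le1$ implies
\[
1+\kappa(Z_b-b)\ge1-\kappa(1-z)+\kappa z\Omega\ge z(1+\kappa\Omega).
\]
So \eqref{eq:tangent} with $s=Z_b$ gives $z\,h(Z_b)\le h(b)/(1+\kappa\Omega)$. The right-hand side of \eqref{eq:peel} is therefore at most $h(b)=c_b$.

\medskip
\emph{Case 3}: $b=n-1\ge2$. In this case we bound the two terms of $V_b$ directly. Write $\omega=\omega_n$, $y=z_n\le z$, and $s=y+z$, so that $Z_b=n-2+s$. By \eqref{eq:amgm} and \eqref{eq:odds},
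\[
z\,h(Z_b)\le\frac zs\,c_b\le\frac{c_b}{1+\omega}.
\]
To prove \eqref{eq:step}, it remains to show that for all $q>0$,
\begin{equation}\label{eq:last}
y\,h(Z_b)\le V_n+\frac\omega{1+\omega}\,c_b.
\end{equation}

We first check that $y\,h(Z_b)$ is nondecreasing in $q$ while $y\le\frac14$. We have
\[
\frac{d\ln(y\,h(Z_b))}{d\ln q}=1-y-\frac n{Z_b(n-Z_b)}\big(y(1-y)+z(1-z)\big).
\]
Since $n\ge3$, we have $Z_b(n-Z_b)/n\ge(1+s)(2-s)/3$. As $1-y\ge\frac34$, the derivative is nonnegative provided that
\[
y(1-y)+z(1-z)\le\tfrac14(1+s)(2-s).
\]
If $z\le\frac34$, then $s\le1$, so the left side is at most $\frac12$ and the right side is at least $\frac12$. If $z>\frac34$, then the left side is at most $\frac38$, and the right side is at least $\frac{27}{64}$ because $s\le\frac54$. This proves the monotonicity. Since $y$ increases from $0$ to $1$ with $q$, we may assume in \eqref{eq:last} that $y\ge\frac14$.

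Let $\Delta=y(1-z)+z(1-y)$. By \eqref{eq:odds}, $y(1-z)=\frac\omega{1+\omega}\Delta$. We claim that $\Delta\le\frac38(1+z)$. Since $\Delta$ is affine in $y\in[\frac14,z]$, it suffices to check the endpoints. At $y=\frac14$ the claim reads $z\le1$. At $y=z$ it reads $16z^2-13z+3\ge0$, which holds because the discriminant is negative.

Since $b\ge2$, we also have $Z_b\ge b-1+z\ge\frac b2(1+z)$ and $Z_n=b+y\ge\frac34(b+1)$. Thus $Z_bZ_n\ge b(b+1)\Delta$, and
\[
y\,h(Z_b)=y\,h(Z_n)+\frac{y(1-z)}{Z_bZ_n}\le V_n+\frac\omega{1+\omega}\cdot\frac1{b(b+1)}.
\]
As $\frac1{b(b+1)}=h(b)\le c_b$, this proves \eqref{eq:last} and the lemma.
\end{proof}

\subsection{The guarantee}

Fix a scheme, and let $\Lambda_j$ be the contribution of server $j$ to the gap. In the notation of \eqref{eq:balance},
\[
\Lambda_j\le\sum_{a,p}f(a,p)\phi(q(p))+\sum_{a,p}(a-1)f(a,p)\phi(q(p)).
\]
The first sum is at most $IR_j\phi(1)$ because $\phi$ is nondecreasing. In the second sum, the weights $(a-1)f(a,p)$ add up to $ID_j$. Let $q_j$ be the mean of $q(p)$ under these weights, or let $q_j=1$ if $D_j=0$. By concavity of $\phi$, the second sum is at most $ID_j\phi(q_j)$. By \eqref{eq:balance}, $ID_jq_j=1-I$. Therefore
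\begin{equation}\label{eq:reduced}
\Lambda\le\sum_{j=1}^n\frac{R_j\phi(1)+D_j\phi(q_j)}{1+D_jq_j}.
\end{equation}
The right-hand side is continuous in each $q_j\in[0,1]$, so in bounding it we may assume that all $q_j>0$. Writing $\zeta_j=z_j(q_j)$, its $j$th term equals
\[
\frac{(1-\zeta_j)R_j+\zeta_j}{X(1)}+\zeta_j\left(\frac1{X(q_j)}-\frac1{X(1)}\right).
\]
Since $R_j\le1$ and $\zeta_j\le z_j(1)$, the first numerator is at most $(1-z_j(1))R_j+z_j(1)=x_j(1)$. The first fractions thus sum to at most $1$. Using $X(1)\le n$, we conclude that the right-hand side of \eqref{eq:reduced} is at most
\begin{equation}\label{eq:final}
1+\sum_{j=1}^nz_j(q_j)\,h(X(q_j)).
\end{equation}

Note that $z_j\le x_j$. Hence \eqref{eq:final} is at most $1+\sum_jx_j(q_j)/X(q_j)$, which is at most $3+\frac1{2\pi}\ln M$ by \eqref{eq:sharebound}.

For the bound in terms of $n$, observe that \eqref{eq:final} is continuous in the $D_j\ge0$ when the $R_j$ and $q_j$ are held fixed and $S_j=R_j+D_j$. So we may assume that all $D_j>0$. Since $X\ge Z$ and $h$ is decreasing, Lemma~\ref{lem:key} bounds \eqref{eq:final} by $1+\sum_bc_b=\Gamma_n$. The guarantee now follows from Lemma~\ref{lem:lottery}.

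\subsection{Tightness}

Take the servers and the quantiles $q_j$ of Appendix~\ref{app:separated}. Consider the table that, on server $j$, uses quantile $1$ for jobs of length $1$ and quantile $q_j$ for long jobs. The server is free with frequency $1/(1+D_jq_j)=1-y_j$. As $K\to\infty$, its rate of accepted work tends to $1-y_j$ for short jobs and to $y_j$ for long jobs. Since $X(1)=n$, \eqref{eq:separated} shows that
\[
\Lambda\to\sum_{j=1}^n\left(\frac{1-y_j}n+\frac{y_j}{j-1+y_j}\right)=1+\sum_{j=1}^ny_j\,h(j-1+y_j).
\]
The supremum of this limit over $y_1,\dots,y_n\in(0,1)$ is $1+\sum_jc_j=\Gamma_n$. By Lemma~\ref{lem:converse}, the bound $1/\Gamma_n$ is best possible. The claim about the coefficient $\frac1{2\pi}$ follows from Theorem~\ref{thm:perserver}, because a table with one price per server is a scheme.\qed

\end{document}
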